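\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,framed}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PCP}{\mathsf{PCP}}
\newcommand{\PCPP}{\mathsf{PCPP}}
\newcommand{\PCU}{\mathsf{PCU}}
\newcommand{\PCUSS}{\mathsf{PCUSS}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\zo}{\{0,1\}}
\newcommand{\eps}{\varepsilon}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\Dyes}{\mathcal{D}_{\mathrm{yes}}}
\newcommand{\Dno}{\mathcal{D}_{\mathrm{no}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\polylog}{polylog}
\DeclareMathOperator*{\E}{\mathbb{E}}

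\title{Maximally hard properties with optimal $\PCPP$s\\ and their applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that testing a property may require reading almost the whole input, even when the property has a constant-query $\PCPP$ whose proof is much shorter than the input. For every fixed $\gamma>0$, we give an explicit property $\calP\subseteq\zo^n$ that requires $(1-\gamma)n$ queries to test, and has a $\PCPP$ with proof length $\gamma n$ and $O(1/\eps)$ queries. The shortest proofs previously known for a property requiring $\Omega(n)$ queries had length $O(n\log^{(\ell)}n)$, for any fixed number $\ell$ of iterations of the logarithm. Our length is optimal up to a constant factor. More generally, we attain the optimal tradeoff between proof length and non-adaptive query complexity.

As an application, for every fixed tolerance we obtain a constant-query testable property for which tolerant and erasure-resilient testing require $(1-\gamma)n$ queries. If a single property has to serve all tolerances, we obtain a lower bound of $\Omega(n/f(n))$ for any $f(n)\to\infty$, and prove that $\Omega(n)$ is impossible.
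\end{abstract}

\section{Introduction}

A probabilistically checkable proof ($\PCP$) lets a verifier check a claim by inspecting a few bits of the proof. In a \emph{$\PCP$ of proximity} ($\PCPP$) \cite{BGHSV06,DR06}, the input is also accessed through queries. The verifier must accept an input that has a property $\calP$ when it comes with the right proof, and must reject an input that is far from $\calP$ whichever proof it comes with. A $\PCPP$ with an empty proof is a property tester.

A basic problem about these systems is how long the proof has to be. Properties decided by circuits of size $s$ have constant-query $\PCPP$s of length $s\cdot\polylog s$ \cite{BS08,Din07}, and it is not known whether length $O(s)$ always suffices. Ben-Eliezer, Fischer, Levi and Rothblum \cite{BFLR20} studied the problem for \emph{maximally hard} properties, those that need $\Omega(n)$ queries when no proof is available. They observed that a constant-query $\PCPP$ for such a property has length $\Omega(n)$. For every fixed $\ell$, they also constructed a maximally hard property with a $\PCPP$ of length $O(n\log^{(\ell)}n)$, where $\log^{(\ell)}$ is the logarithm iterated $\ell$ times. Their verifier makes $(2^\ell/\eps)^{O(\ell)}$ queries for proximity parameter $\eps$, and their testing lower bound decays exponentially with $\ell$, so letting $\ell$ grow does not close the gap. This leaves the following question.

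\begin{quote}
\emph{Can a maximally hard property have a constant-query $\PCPP$ of length $O(n)$? If so, how hard can the property be, and how short can the proof be?}
\end{quote}

\subsection{Our Results}

We show that linear length is achievable. In fact, the hardness can be any constant fraction of $n$ below one, while the proof length is any positive constant fraction of $n$.

\begin{theorem}[informal restatement of Theorem~\ref{thm:main}]\label{thm:intro-main}
For every $\gamma>0$ there are $\eps_1>0$ and an explicit property $\calP\subseteq\zo^n$ such that $\eps_1$-testing $\calP$ requires more than $(1-\gamma)n$ queries, while $\calP$ has a $\PCPP$ with proof length at most $\gamma n$ and $O_\gamma(1/\eps)$ queries.

More generally, for every $b$ between a large constant and a small multiple of $n$, there is a property with the same lower bound that has a non-adaptive $\PCPP$ with proof length at most $n/b$ and $O_\gamma(b/\eps)$ queries.
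\end{theorem}

The theorem is tight in three respects. First, $\gamma$ cannot tend to zero while $\eps_1$ stays fixed, since every property can be $\eps_1$-tested by reading $\lceil(1-\eps_1)n\rceil$ bits. Second, for non-adaptive verifiers the product of the length and the query complexity must be $\Omega(n)$ (Proposition~\ref{prop:tradeoff}), which we match for every $b$. Third, with proof length $O(n)$ our verifier can be made to use three queries and to reject with probability proportional to the distance from $\calP$. Two queries never suffice for a maximally hard property, at any proof length (Subsection~\ref{sec:three}).

\paragraph{Tolerant and Erasure-Resilient Testing.}
An $(\alpha,\eps)$-tolerant tester \cite{PRR06} must also accept inputs that are $\alpha$-close to the property. An $\alpha$-erasure-resilient tester \cite{DRTV18} must work when an $\alpha$ fraction of the input is hidden. Fischer and Fortnow \cite{FF06} and Dixit et al.\ \cite{DRTV18} showed that these tasks may need $n^{\Omega(1)}$ queries for a property that is testable with constantly many. The bound was raised to $\Omega(n/\log^{(\ell)}n)$ in \cite{BFLR20}. We determine how large the separation can be.

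\begin{theorem}[informal restatement of Corollary~\ref{cor:sep} and Theorem~\ref{thm:upper}]\label{thm:intro-sep}
The following statements about $(\alpha,\eps_2)$-tolerant testing hold also for $\alpha$-erasure-resilient $\eps_2$-testing.
\begin{enumerate}
\item For every $\gamma>0$ there is $\eps_2>0$ such that, for every constant $\alpha\in(0,\eps_2)$, some property is $\eps$-testable with $O(1/\eps)$ queries but requires $(1-\gamma)n$ queries for $(\alpha,\eps_2)$-tolerant testing.
\item There is $\eps_2>0$ such that, for every $f(n)\to\infty$, some property is $\eps$-testable with $O(1/\eps)$ queries but requires $\Omega(n/f(n))$ queries for $(\alpha,\eps_2)$-tolerant testing, for all constants $\alpha\in(0,\eps_2)$ simultaneously.
\item In Item 2, the bound $\Omega(n/f(n))$ cannot be replaced by $\Omega(n)$, even if the hidden constant may depend on $\alpha$.
\end{enumerate}
\end{theorem}

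\paragraph{Secret Sharing applications.}
The formal version of the main result of \cite{BFLR20} (Theorem 5.2 there) concerns a \emph{probabilistically checkable unveiling of a shared secret} ($\PCUSS$). This is a randomized encoding of a secret, such that a small constant fraction of its bits reveals nothing, and yet a claimed value of the secret can be checked with few queries and a proof. We obtain linear length for this notion too.

\begin{theorem}[informal restatement of Theorem~\ref{thm:pcuss}]\label{thm:intro-pcuss}
There is a constant $c>0$ such that secrets of up to $cn$ bits have an $n$-bit encoding with constant relative distance and a $\PCUSS$ with proof length at most $n$ and $O(1/\eps)$ queries.
\end{theorem}

\subsection{Techniques}

The construction of \cite{BFLR20} starts from low-degree polynomials and recursively reduces the overhead of a general-purpose $\PCPP$. We begin instead with a property for which the verifier is immediate. Let $A$ be an $m\times m/2$ matrix over $\F_2$, with a bounded number of ones in each row, in which any $\zeta m$ rows are linearly independent. Consider its image
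\[
\im A=\{Au: u\in\F_2^{m/2}\}.
\]
Any $\zeta m$ bits of a random member of $\im A$ are uniform, while a uniform string is far from $\im A$. So the property is maximally hard. On the other hand, $u$ itself is a $\PCPP$ proof for $y=Au$, because the equation $y_i=(Au)_i$ can be checked at a random $i$ with constantly many queries. There is no need to encode or to test $u$, since \emph{every} string $u$ describes a member of the property.

This observation already gives linear length, and shifting $\im A$ by an encoding of the secret gives Theorem~\ref{thm:intro-pcuss}. The underlying lower bound is classical. It is the argument of Bogdanov, Obata and Trevisan \cite{BOT02} for sparse linear systems, and it is related to the argument of Ben-Sasson, Harsha and Raskhodnikova \cite{BHR05} for the \emph{kernel} of a sparse matrix. Hiding a secret in a coset of a linear code is also classical \cite{OW84}.

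Theorem~\ref{thm:intro-main} requires more. By the Plotkin bound, the independence argument cannot handle much more than half of the coordinates. We therefore add two layers.
\begin{itemize}
\item Each bit $y_i$ is split into $d$ additive shares, which are distributed among $m$ blocks according to an expander. Every nontrivial parity check of $\im A$ then involves almost all blocks. This is the dual of the distance amplification of Alon et al.\ \cite{ABNNR92}.
\item Each block stores its $d$ shares in $b$ bits, by a nonlinear encoding that has constant distance and says very little about the shares until nearly all $b$ bits are read. We obtain it by labeling a high-rate code at random, as in the construction of almost-perfect resilient functions \cite{DSS01}.
\end{itemize}
The input now has length about $mb$, and the proof is still $u$. For constant $b$ each block leaks a constant amount of information, so the leakage cannot be summed over the blocks. We expand the event $y\in\im A$ over the parity checks, a method also used for leakage-resilient secret sharing \cite{BDIR18}. In that expansion the biases of the blocks \emph{multiply}, and the total error is exponentially small.

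For the separations we follow \cite{FF06,DRTV18,BFLR20} and append the proof to copies of the input. Our proof is so short that one copy is enough for Item 1 of Theorem~\ref{thm:intro-sep}. For Item 3, we treat the coordinates that a tester queries unusually often as a proof and enumerate over their values. Setting such coordinates aside is an idea from local decoding \cite{KT00}.

\subsection{Related work}

\paragraph{Short $\PCPP$s.}
For Circuit-SAT, $\PCP$s of linear length are known with $n^{\delta}$ queries, for any constant $\delta>0$ \cite{BKKMS16}. Gay and Granha Jeronimo \cite{GG26} recently obtained constant-query $\PCP$s of length $O(n\log n)$; they do not treat proximity. Our results concern specific properties and do not give linear-length proofs for general circuits. Gur and Rothblum \cite{GR18} and Dall'Agnol, Gur and Lachish \cite{DGL21} compare testers with verifiers that read a short proof in full. Such verifiers choose their queries according to the proof, and the tradeoffs in that model are different.

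\paragraph{Tolerant Testing.}
In the bounded-degree graph model, Marko and Ron \cite{MR09} noted that \cite{BOT02} implies a linear lower bound for approximating the distance to triangle-freeness up to some small error. That bound concerns nearby thresholds, and it disappears once their ratio is a large enough constant (see also \cite{LM26}). In Theorem~\ref{thm:intro-sep}, as in \cite{FF06,BFLR20}, the tolerance is arbitrarily small compared with the rejection threshold.

\paragraph{Erasure-resilient Testing.}
To our knowledge, the separation of \cite{BFLR20} between standard and erasure-resilient testing was the strongest known. Kelman, Linder and Raskhodnikova \cite{KLR24} use it to separate online from offline adversaries.

\section{Preliminaries}

We identify $\zo$ with $\F_2$. We write $x\sqcup y$ for concatenation and $x^s$ for $s$ concatenated copies of $x$. The notation $z\sim S$ means that $z$ is uniform in $S$. The relative Hamming distance is denoted by $\dist$. A string $x$ is \emph{$\eps$-far} from a set $S$ if $\dist(x,S)>\eps$, and is \emph{$\eps$-close} otherwise. A \emph{property} is a nonempty subset of $\zo^n$. A \emph{subcube} is a set of strings obtained by fixing the values of some coordinates.

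Let $H$ be the binary entropy function. A Hamming ball of relative radius $\beta\le1/2$ in $\zo^n$ has at most $2^{H(\beta)n}$ points, and $\binom nj\ge 2^{H(j/n)n}/(n+1)$.

\subsection{Expanders and sparse matrices}

\begin{lemma}\label{lem:expander}
For all $\zeta,\eta\in(0,1)$ there is $d$ such that, for all large enough $m$, one can construct in polynomial time permutations $\sigma_1,\dots,\sigma_d$ of $[m]$, with $\sigma_1$ the identity, that satisfy
\[
|\sigma_1(I)\cup\dots\cup\sigma_d(I)|\ge(1-\eta)m\qquad\text{for all } I\subseteq[m] \text{ with } |I|>\zeta m.
\]
\end{lemma}
\begin{proof}
For every $\lambda>0$ there is $d'$ such that, for all large $m$, one can construct in polynomial time a $d'$-regular graph on $[m]$ whose nontrivial eigenvalues have absolute value at most $\lambda d'$ (see, e.g., \cite{Alo21}). Take $\lambda=\sqrt{\zeta\eta}$. If there are no edges between $I$ and $J$, then the expander mixing lemma gives $|I||J|\le\lambda^2m^2$. Hence $|J|\le\eta m$ whenever $|I|>\zeta m$. Decompose the adjacency matrix into $d'$ permutation matrices by K\"onig's theorem, and add the identity.
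\end{proof}

The next lemma says that high-rate low-density parity-check codes can have linear distance. The matrix $A$ is the transpose of the parity-check matrix.

\begin{lemma}[\cite{Gal62,SS96}]\label{lem:sparse}
For every $\rho\in(0,1)$ there are $\Delta\in\mathbb N$ and $\zeta\in(0,1)$ such that, for all large enough $m$, one can construct in polynomial time a matrix $A\in\F_2^{m\times t}$ with $t\le\rho m$, in which every row has at most $\Delta$ ones and every set of at most $\zeta m$ rows is linearly independent.
\end{lemma}

The construction of \cite{SS96}, applied to the graphs cited above, gives all large lengths divisible by a fixed constant. The other lengths are obtained by deleting rows.

\subsection{Probabilistically checkable proofs of proximity}

\begin{definition}[$\PCPP$]
A \emph{$q(\eps)$-query, length-$t$ $\PCPP$} for $\calP\subseteq\zo^n$ is a randomized verifier that is given $\eps\in(0,1)$, makes at most $q(\eps)$ queries to an input $x\in\zo^n$ and a proof $\pi\in\zo^t$, and satisfies the following.
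\begin{enumerate}
\item (Completeness) For every $x\in\calP$, some $\pi$ is accepted with probability $1$ for all $\eps$.
\item (Soundness) If $x$ is $\eps$-far from $\calP$, then every $\pi$ is rejected with probability at least $2/3$.
\end{enumerate}
\end{definition}

Repeating the verifier on the same proof raises $2/3$ to any constant below $1$. An algorithm is \emph{non-adaptive} if its query locations depend only on its random coins. An adaptive algorithm with $q$ queries can be simulated by a non-adaptive one with at most $2^q$ queries. The following enumeration argument is known \cite{GR18,BFLR20}.

\begin{lemma}\label{lem:enum}
Let $V$ be a non-adaptive algorithm making $q$ queries to $x\in\zo^n$ and $\pi\in\zo^t$. With $O(q(t+1))$ queries to $x$, one can estimate $\max_\pi\Pr[V\text{ accepts }(x,\pi)]$ to within $1/20$, with success probability at least $2/3$.
\end{lemma}
\begin{proof}
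Draw $M$ independent coin sequences for $V$ and read the bits of $x$ that they specify. For each $\pi$, compute the fraction of these runs that accept $(x,\pi)$, and output the largest fraction. By Hoeffding's inequality, each fraction is off by more than $1/20$ with probability at most $2e^{-M/200}$. This is at most $2^{-t}/3$ for a suitable $M=O(t+1)$, and a union bound over $\pi$ applies.
\end{proof}

\subsection{Testing, tolerant testing and erasure-resilient testing}

All testers may be adaptive, and may err with probability $1/3$ on either side. We count only their queries.

\begin{definition}[Testers]
For $\alpha<\eps$, an \emph{$(\alpha,\eps)$-tolerant tester} for $\calP$ accepts inputs that are $\alpha$-close to $\calP$ and rejects inputs that are $\eps$-far from $\calP$. When $\alpha=0$ it is called an \emph{$\eps$-tester}.

An \emph{$\alpha$-erasure-resilient $\eps$-tester} queries a string in $\{0,1,\bot\}^n$ with at most $\alpha n$ symbols $\bot$. It accepts if some completion of the string is in $\calP$, and rejects if all completions are $\eps$-far from $\calP$.
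\end{definition}

Reading $\bot$ as $0$ turns an $(\alpha,\eps)$-tolerant tester into an $\alpha$-erasure-resilient $\eps$-tester. Lemma~\ref{lem:enum} turns a non-adaptive $\PCPP$ into a tester, which gives the following bound.

\begin{proposition}\label{prop:tradeoff}
If $\eps$-testing $\calP\subseteq\zo^n$ requires $\Omega(n)$ queries, then every non-adaptive $q(\eps)$-query, length-$t$ $\PCPP$ for $\calP$ has $(t+1)\,q(\eps)=\Omega(n)$. In particular, every constant-query $\PCPP$ for $\calP$, adaptive or not, has length $\Omega(n)$.
\end{proposition}

\section{Code Ensembles}

We use the terminology of \cite{BFLR20} for encodings in which a message has many representations.

\begin{definition}[Code ensemble, shared secret]
A \emph{code ensemble} $\calE$ assigns to each $w\in\zo^k$ a nonempty set $\calE(w)\subseteq\zo^n$. Its \emph{distance} is the minimum of $\dist(v,v')$ over $v\in\calE(w)$ and $v'\in\calE(w')$ with $w\ne w'$. It has the \emph{$\zeta$-shared secret} property if, for every set of at most $\zeta n$ coordinates, the restriction of $v\sim\calE(w)$ to this set has the same distribution for all $w$.
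\end{definition}

\subsection{A construction of the inner ensemble}

The blocks of our main construction are encoded by the ensemble $w\mapsto\chi^{-1}(w)$ from the next lemma. Its secrecy is only approximate, but it holds until almost all bits have been read.

\begin{lemma}\label{lem:inner}
For every $\eta\in(0,1/2)$ there is $\delta\in(0,1/2)$ such that the following holds for all $d\in\mathbb N$, all $\theta>0$, and all large enough $b$. There are a linear code $D\subseteq\F_2^b$ of relative distance at least $\delta$ and a surjective map $\chi=(\chi_1,\dots,\chi_d):D\to\F_2^d$ such that
\begin{equation}\label{eq:bias}
\Big|\E_{z\sim K\cap D}(-1)^{a\cdot\chi(z)}\Big|\le\theta
\end{equation}
for every nonzero $a\in\F_2^d$ and every subcube $K$ that intersects $D$ and fixes at most $(1-2\eta)b$ coordinates.
\end{lemma}
\begin{proof}
We may assume that $\theta\le2^{-d}$. Choose $\delta<1/2$ with $H(\delta)=\eta/2$. By the Gilbert--Varshamov bound, for large $b$ there is a linear code $D$ of dimension at least $(1-\eta)b$ and relative distance at least $\delta$. Choose the labels $\chi(z)$, for $z\in D$, uniformly and independently.

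Fix $K$ and $a$ as in the statement. The set $K\cap D$ is an affine space of dimension at least $(1-\eta)b-(1-2\eta)b=\eta b$. Thus the average in \eqref{eq:bias} is over at least $2^{\eta b}$ independent uniform signs. By Hoeffding's inequality, \eqref{eq:bias} fails with probability at most $2\exp(-\theta^22^{\eta b}/2)$. There are at most $3^b2^d$ pairs $(K,a)$, so for large $b$ some $\chi$ satisfies all of the inequalities.

Finally, take $K=\zo^b$. By Fourier inversion, each label is taken on at least a $2^{-d}(1-(2^d-1)\theta)>0$ fraction of $D$. Hence $\chi$ is surjective.
\end{proof}

\section{$\PCU$s and $\PCUSS$s}

In this section we prove Theorem~\ref{thm:intro-pcuss}. We first recall the definitions from \cite{BFLR20}, where the code $T$ below is fixed to be Spielman's code \cite{Spi96}.

\begin{definition}[$\PCU$ and $\PCUSS$]
A \emph{probabilistically checkable unveiling} ($\PCU$) for an ensemble $\calE$ is a verifier that, given $w$ explicitly, is a $\PCPP$ for the property $\calE(w)$.

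For a code $T:\zo^k\to\zo^{k'}$, a \emph{$T$-$\PCU$} is not given $w$. It has oracle access to $v\in\zo^n$, to $\tau\in\zo^{k'}$ and to a proof. If $v\in\calE(w)$ and $\tau=T(w)$, then some proof is always accepted. If for every $w$ either $\dist(v,\calE(w))>\eps$ or $\dist(\tau,T(w))>\eps$, then every proof is rejected with probability at least $2/3$.

A $\PCU$ for an ensemble with the $\zeta$-shared secret property, for a constant $\zeta>0$, is called a $\PCUSS$.
\end{definition}

\begin{theorem}\label{thm:pcuss}
For every $\delta\in(0,1)$ there are $\rho,\zeta,\beta\in(0,1)$ such that the following holds for all large enough $n$. Let $T:\F_2^k\to\F_2^{k'}$ be a linear code of relative distance at least $\delta$, with $k'\le\rho n$. There is an ensemble $\calE$ from $k$ bits to $n$ bits, with distance at least $\beta$ and the $\zeta$-shared secret property, such that:
\begin{enumerate}
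\item $\calE$ has an $O(1/\eps)$-query $\PCU$ of length at most $\rho n$.
\item If $\im T$ has a $q(\eps)$-query $\PCPP$ of length $t_T$, then $\calE$ has a $(q(\eps)+O(1/\eps))$-query $T$-$\PCU$ of length at most $\rho n+t_T$.
\end{enumerate}
\end{theorem}
\begin{proof}
Set $\rho=H(\delta/4)/4\le1/4$, and choose $\beta<1/2$ with $H(\beta)=\rho$. Let $A\in\F_2^{n\times t}$, $\Delta$ and $\zeta$ be given by Lemma~\ref{lem:sparse} for $\rho$. Put $r=\lfloor n/(2k')\rfloor$, so that $n/4\le rk'\le n/2$. Choose a uniformly random permutation of $[n]$, and let $G\tau$ be the string $\tau^r\sqcup0^{n-rk'}$ with its coordinates permuted accordingly. The map $G$ is linear.

For $w\ne0$, the vector $GT(w)$ is uniform among the vectors of a fixed weight in $[\delta n/4,n/2]$. There are at least $2^{4\rho n}/(n+1)$ such vectors, and at most $2^{2\rho n}$ vectors are $\beta$-close to $\im A$. There are at most $2^{\rho n}$ messages $w$. So, except with probability $(n+1)2^{-\rho n}$, the vector $GT(w)$ is $\beta$-far from $\im A$ for every $w\ne0$. Fix such a permutation and define
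\[
\calE(w)=GT(w)+\im A.
\]
By linearity the distance is at least $\beta$. A uniform member of $\calE(w)$ is $GT(w)+Au$ for a uniform $u$. Its restriction to at most $\zeta n$ coordinates is uniform, because the corresponding rows of $A$ are independent. This is the shared secret property.

The proof string for $v=GT(w)+Au$ is $u$. Given $\tau$, the verifier checks that $v_i=(G\tau+Au)_i$ at $\lceil4/\eps\rceil$ random positions $i$. Each check uses at most $\Delta+2$ queries, and always passes on an honest triple $(v,\tau,u)$. For arbitrary $v,\tau,u$ and every $w$, one check fails with probability
\begin{equation}\label{eq:pcu}
\dist(v,G\tau+Au)\ \ge\ \dist(v,\calE(w))-\tfrac12\dist(\tau,T(w)).
\end{equation}
If this exceeds $\eps/2$, the verifier rejects with probability at least $1-e^{-2}>2/3$.

For Item 1, the verifier computes $\tau=T(w)$ itself, and \eqref{eq:pcu} gives soundness. For Item 2, it also runs the $\PCPP$ for $\im T$ on $\tau$, with a separate proof. If $\tau$ is $\eps$-far from $\im T$, that $\PCPP$ rejects with probability at least $2/3$. Otherwise $\tau$ is $\eps$-close to some $T(w)$. The soundness hypothesis then gives $\dist(v,\calE(w))>\eps$, so \eqref{eq:pcu} exceeds $\eps/2$.
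\end{proof}

Taking any linear code of constant rate and distance as $T$ proves Theorem~\ref{thm:intro-pcuss}. Spielman's code has a constant-query $\PCPP$ of length $k\polylog k$ (see \cite[Section 2]{BFLR20}), so Item 2 gives the variant used in \cite{BFLR20} with linear length for $k\le n/\polylog n$. There are also binary linear codes of constant rate and distance that have constant-query testers with one-sided error \cite{DELLM22,PK22}. For these $t_T=0$, and Item 2 allows $k=\Theta(n)$.

\begin{remark}
The permutation above is random, but an explicit $\PCUSS$ of length $O(n)$ follows from good quantum codes. For infinitely many $n$, \cite{PK22,LZ22} give explicit binary matrices $X,Z$ with $n$ columns and bounded row and column weights, such that $XZ^{\top}=0$ and $\dim\ker Z-\operatorname{rank}X=\Omega(n)$. Moreover, all vectors in $\ker Z\setminus\im X^\top$ and in $\ker X\setminus\im Z^\top$ have weight $\Omega(n)$. Take $A=X^\top$, and let the sets $\calE(w)$ be distinct cosets of $\im A$ in $\ker Z$. The distance is constant, and the verifier of Item 1 works with a representative of $\calE(w)$ in place of $GT(w)$. A vector of small enough linear weight that is orthogonal to $\im A$ lies in $\im Z^\top$, so it is orthogonal to $\ker Z$. Hence $\im A$ and $\ker Z$ have the same projection to every small set of coordinates, and each $\calE(w)$ projects uniformly onto it.
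\end{remark}

\section{$\PCPP$ construction}

We now prove our main result. The first part of Theorem~\ref{thm:intro-main} is the case $b=\max\{b_0,\lceil1/\gamma\rceil\}$.

\begin{theorem}\label{thm:main}
For every $\gamma\in(0,1)$ there are $\eps_1\in(0,1)$ and $b_0\in\mathbb N$ such that, for all integers $b\ge b_0$ and $n\ge b_0b$, some property $\calP\subseteq\zo^n$ satisfies the following.
\begin{enumerate}
\item Every $\eps_1$-tester for $\calP$ makes more than $(1-\gamma)n$ queries.
\item $\calP$ has a non-adaptive $O(b/\eps)$-query $\PCPP$ of length at most $n/b$. The hidden constant depends only on $\gamma$.
\end{enumerate}
For fixed $\gamma$ and $b$, deciding membership in $\calP$, computing a proof, and running one round of the verifier all take time polynomial in $n$.
\end{theorem}

\subsection{The construction}

Set $\eta=\gamma/5$ and $\theta=4^{-1/\eta}$. Take $\Delta,\zeta$ from Lemma~\ref{lem:sparse} with $\rho=1/2$, take $d$ from Lemma~\ref{lem:expander} for $\zeta,\eta$, and take $\delta$ from Lemma~\ref{lem:inner} for $\eta$. Define
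\[
\eps_1=\frac{\delta}{40d}.
\]
Choose $b_0\ge\max\{20,1/\eta\}$ so that the three lemmas apply, with these parameters, to all lengths at least $b_0$. All of these constants depend only on $\gamma$.

Given $b$ and $n$, let $m=\lfloor n/b\rfloor\ge b_0$. Fix the matrix $A\in\F_2^{m\times t}$ with $t\le m/2$, the permutations $\sigma_1,\dots,\sigma_d$ of $[m]$, and the code $D\subseteq\F_2^b$ with its labeling $\chi$. We divide $x\in\zo^n$ into \emph{blocks} $x_1,\dots,x_m\in\zo^b$ and a \emph{tail} of fewer than $b$ bits.

\begin{definition}[The property $\calP$]
A string $x$ is \emph{well formed} if all of its blocks are in $D$. For such a string, define $y(x)\in\F_2^m$ by
\[
y(x)_i=\sum_{h=1}^d\chi_h\big(x_{\sigma_h(i)}\big).
\]
The property $\calP$ consists of the well-formed strings $x$ for which $y(x)\in\im A$.
\end{definition}

The tail is unrestricted. The property is nonempty, since some member of $D$ has label $0$.

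\subsection{The verifier}

The proof string for $x\in\calP$ is any $u\in\F_2^t$ with $y(x)=Au$. The verifier repeats the test in Figure~\ref{fig:test}, which is non-adaptive and makes at most $db+\Delta$ queries.

\begin{figure}[ht]
\begin{framed}
\noindent\underline{\texttt{Basic-Test}}

\smallskip
\noindent\textbf{Input:} Oracle access to $x\in\zo^n$ and $u\in\F_2^t$.
\begin{enumerate}
\item Pick $i\sim[m]$. Read the blocks $x_{\sigma_1(i)},\dots,x_{\sigma_d(i)}$, and the bits of $u$ in the support of row $i$ of $A$.
\item If one of these blocks is not in $D$, then \textbf{Reject}.
\item If $\sum_{h=1}^d\chi_h(x_{\sigma_h(i)})=(Au)_i$, then \textbf{Accept}; otherwise \textbf{Reject}.
\end{enumerate}
\end{framed}
\caption{One round of the verifier for $\calP$.}\label{fig:test}
\end{figure}

The test always accepts if $x$ is well formed and $y(x)=Au$. The next lemma gives soundness. It repairs $x$ without changing $u$, a feature that we use again in Section~\ref{sec:sep}.

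\begin{lemma}\label{lem:repair}
Suppose that \texttt{Basic-Test} rejects $(x,u)$ with probability $p$. Then there is a well-formed $x'$ with $y(x')=Au$ and $\dist(x,x')\le p$. In particular, $p\ge\dist(x,\calP)$.
\end{lemma}
\begin{proof}
Let $R$ be the set of the $pm$ indices at which the test rejects. We change only blocks whose index is in $R$.

Since $\sigma_1$ is the identity, the test at $i$ reads $x_i$. So every block outside $D$ has its index in $R$. Replace each such block by an arbitrary member of $D$. The tests at indices outside $R$ do not read these blocks, and still accept. The string is now well formed, and the equation $y_i=(Au)_i$ can fail only for $i\in R$.

For each $i$ at which it fails, replace block $i$ by a member of $D$ whose label differs from the current one in the first bit only. Such a member exists because $\chi$ is surjective. The first label bit of block $i$ appears in $y_i$ and in no other entry of $y$. Hence this step corrects equation $i$ and affects no other equation. In total, at most $pmb\le pn$ bits were changed.
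\end{proof}

\subsection{The Lower Bound}

We use two distributions. In both the tail is zero, so we regard them as distributions over $D^m\subseteq\zo^{mb}$.

\paragraph{Distribution $\Dno$:} The blocks are independent and uniform in $D$.

\paragraph{Distribution $\Dyes$:} This is $\Dno$ conditioned on $y(x)\in\im A$.

\medskip
Let $C=\{c\in\F_2^m:c^\top A=0\}$ be the dual of $\im A$. Then $2^{m/2}\le|C|\le2^m$, and by Lemma~\ref{lem:sparse} every nonzero $c\in C$ has weight greater than $\zeta m$. The main lemma says that the coset of $y(x)$ remains almost uniform after nearly all bits of $x$ have been fixed.

\begin{lemma}\label{lem:coset}
Let $K\subseteq\zo^{mb}$ be a subcube that intersects $D^m$ and fixes at most $(1-4\eta)mb$ coordinates. For every $e\in\F_2^m$,
\[
\Big|\,|C|\cdot\Pr_{x\sim K\cap D^m}\big[y(x)\in e+\im A\big]-1\,\Big|\le2^{-m}.
\]
\end{lemma}
\begin{proof}
The sum $\sum_{c\in C}(-1)^{c\cdot(y+e)}$ equals $|C|$ if $y\in e+\im A$, and equals $0$ otherwise. The term $c=0$ contributes $1$. It therefore suffices to prove that
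\begin{equation}\label{eq:term}
\Big|\E_{x\sim K\cap D^m}(-1)^{c\cdot y(x)}\Big|\le4^{-m}\qquad\text{for every nonzero }c\in C.
\end{equation}
Fix such a $c$. For $j\in[m]$, let $a_j=(c_{\sigma_1^{-1}(j)},\dots,c_{\sigma_d^{-1}(j)})\in\F_2^d$. Grouping terms by blocks gives $c\cdot y(x)=\sum_ja_j\cdot\chi(x_j)$. Write $K=K_1\times\dots\times K_m$. The blocks of $x\sim K\cap D^m$ are independent, so
\begin{equation}\label{eq:product}
\E_{x\sim K\cap D^m}(-1)^{c\cdot y(x)}=\prod_{j=1}^m\ \E_{z\sim K_j\cap D}(-1)^{a_j\cdot\chi(z)}.
\end{equation}

Let $I$ be the support of $c$. We have $a_j\ne0$ exactly when $j\in\bigcup_h\sigma_h(I)$. By Lemma~\ref{lem:expander}, this holds for at least $(1-\eta)m$ indices $j$.

Call $j$ \emph{light} if $K_j$ fixes at most $(1-2\eta)b$ coordinates. The number of indices that are not light is at most
\[
\frac{1-4\eta}{1-2\eta}\,m\le(1-2\eta)m.
\]
So at least $2\eta m$ indices are light, and at least $\eta m$ of them have $a_j\ne0$. By Lemma~\ref{lem:inner}, each of the corresponding factors in \eqref{eq:product} has absolute value at most $\theta$. The remaining factors have absolute value at most $1$. The product is thus bounded by $\theta^{\eta m}=4^{-m}$, which proves \eqref{eq:term}.
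\end{proof}

\begin{lemma}\label{lem:far}
A string drawn from $\Dno$ is $\eps_1$-far from $\calP$ with probability at least $1-2^{1-m/5}$.
\end{lemma}
\begin{proof}
Suppose that a well-formed $x$ is $\eps_1$-close to $x'\in\calP$. The two strings differ in at most $\eps_1n\le2\eps_1mb$ bits. Distinct members of $D$ differ in at least $\delta b$ bits, so $x$ and $x'$ differ in at most $2\eps_1m/\delta$ blocks. Each block affects at most $d$ entries of $y$. Hence $y(x)\in e+\im A$ for some $e$ of weight at most $2d\eps_1m/\delta=m/20$.

There are at most $2^{H(1/20)m}\le2^{0.3m}$ such vectors $e$. By Lemma~\ref{lem:coset} with $K=\zo^{mb}$, each coset has probability at most $2/|C|\le2^{1-m/2}$ under $\Dno$. A union bound completes the proof.
\end{proof}

\begin{lemma}\label{lem:indist}
If an algorithm makes at most $(1-\gamma)n$ queries, then
\[
\Pr_{\Dyes}[\text{it rejects}]\ \ge\ (1-2^{1-m})\Pr_{\Dno}[\text{it rejects}].
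\]
\end{lemma}
\begin{proof}
By averaging over its coins, we may assume that the algorithm is a deterministic decision tree. We may also assume that it does not query the tail. Since $n\le(m+1)b\le(1+\eta)mb$, its depth is at most $(1-5\eta)(1+\eta)mb\le(1-4\eta)mb$.

The inputs that reach a given leaf form a subcube $K$. Suppose that $K$ intersects $D^m$. Apply Bayes' rule, and then Lemma~\ref{lem:coset} with $e=0$, both to $K$ and to the whole cube:
\[
\frac{\Pr_{\Dyes}[x\in K]}{\Pr_{\Dno}[x\in K]}
=\frac{\Pr_{\Dno}[y(x)\in\im A\mid x\in K]}{\Pr_{\Dno}[y(x)\in\im A]}
\ge\frac{1-2^{-m}}{1+2^{-m}}\ge1-2^{1-m}.
\]
All other leaves have probability zero under both distributions. Summing over the rejecting leaves proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that an $\eps_1$-tester makes at most $(1-\gamma)n$ queries. By Lemmas~\ref{lem:far} and~\ref{lem:indist}, and since $m\ge20$, it rejects a string drawn from $\Dyes$ with probability at least
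\[
(1-2^{1-m})\cdot\tfrac23\cdot(1-2^{1-m/5})>\tfrac13.
\]
This is impossible, because $\Dyes$ is supported on $\calP$. Item 1 follows.

For Item 2, run \texttt{Basic-Test} independently $\lceil2/\eps\rceil$ times. Completeness is perfect, and by Lemma~\ref{lem:repair} an $\eps$-far input is accepted with probability at most $e^{-2}<1/3$. The proof has length $t\le m/2\le n/b$.

The matrix and the permutations are constructible in polynomial time. For fixed $\gamma$ and $b$, the pair $(D,\chi)$ is found by a search of constant size. Deciding membership and finding $u$ then amount to solving a linear system.
\end{proof}

\subsection{Three queries versus two}\label{sec:three}

\begin{corollary}
For fixed $\gamma$ and $b$, the property $\calP$ has a non-adaptive three-query verifier with proof length $O(n)$ and perfect completeness, which rejects every input $x$ with probability $\Omega(\dist(x,\calP))$, whatever the proof.
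\end{corollary}
\begin{proof}
For each $i$, the decision of \texttt{Basic-Test} depends on constantly many bits. It is therefore computed by a circuit with at most $S=O(1)$ gates of fan-in two. Add the values of the non-output gates of all $m$ circuits to the proof. The new verifier picks a random $i$ and a random gate of circuit $i$. It checks the value of this gate against its two inputs, where the value of the output gate is taken to be ``accept''. If \texttt{Basic-Test} rejects at $i$, some gate of circuit $i$ fails this check. By Lemma~\ref{lem:repair}, the rejection probability is at least $\dist(x,\calP)/S$.
\end{proof}

That two queries do not suffice is a consequence of the tester of Fischer et al.\ \cite{FLNRRS02} for 2-CNF properties. We include the argument.

\begin{proposition}
Suppose that a verifier makes at most two queries and has perfect completeness for a property $\calP\subseteq\zo^n$. Suppose also that it rejects every $\eps$-far input with positive probability, whatever the proof. Then $\calP$ has a $2\eps$-tester with $O(\sqrt{n/\eps})$ queries.
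\end{proposition}
\begin{proof}
Each rejecting computation of positive probability forbids one assignment to at most two bits. So the pairs $(x,\pi)$ that are always accepted are the solutions of a 2-CNF formula. Let $\calP'$ be the projection of this set to $x$. Then $\calP\subseteq\calP'$, and every member of $\calP'$ is $\eps$-close to $\calP$. The solutions of a 2-CNF formula are closed under coordinatewise majority of three strings, and hence so is $\calP'$.

Given $x$, call $S\subseteq[n]$ \emph{consistent} if some member of $\calP'$ agrees with $x$ on $S$. A minimal inconsistent set has size at most two. Indeed, if it had three distinct elements, we could omit each in turn and obtain three members of $\calP'$ whose majority agrees with $x$ on the whole set.

If $x$ is $2\eps$-far from $\calP$, then it is $\eps$-far from $\calP'$. Take a maximal family of disjoint inconsistent sets of size at most two. The complement of their union is consistent, so the family has more than $\eps n/2$ members. The tester samples each coordinate independently with probability $p=\min\{1,3/\sqrt{\eps n}\}$. It accepts without reading if the sample has more than $10pn$ elements, and otherwise accepts exactly when the sample is consistent. Members of $\calP$ are always accepted. A $2\eps$-far input is accepted with probability at most $1/10+e^{-9/2}<1/3$.
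\end{proof}

\section{Separations of testing models}\label{sec:sep}

In this section we prove Theorem~\ref{thm:intro-sep}. We denote the input length by $N$. Both lower bounds come from the following theorem.

\begin{theorem}\label{thm:sep}
For every $\gamma\in(0,1)$ there are $\eps_2>0$ and an integer $b_1>1/\eps_2$ such that the following holds. For all integers $b\ge b_1$, $s\ge1$ and $N\ge2b_1bs$, there is a property $\calQ\subseteq\zo^N$ such that:
\begin{enumerate}
\item For every $\eps\in(0,1)$, $\calQ$ has a non-adaptive $\eps$-tester with $O_\gamma(b/\eps)$ queries that always accepts members of $\calQ$.
\item For $\alpha=1/(bs)$, every $\alpha$-erasure-resilient $\eps_2$-tester for $\calQ$ makes more than $(1-\gamma)N/s$ queries. Hence so does every $(\alpha,\eps_2)$-tolerant tester.
\end{enumerate}
\end{theorem}

Take $\eps_1$ and $b_0$ from Theorem~\ref{thm:main} with parameter $\gamma/2$. Set $\eps_2=\eps_1/2$, and choose an integer $b_1>\max\{b_0,4/\gamma,1/\eps_2\}$. Let $n=\lfloor(1-1/b)N/s\rfloor$. Since $N/s\ge2b_1b$, we have $n\ge b_0b$ and
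\begin{equation}\label{eq:weight}
sn\ge(1-2/b)N\ge(1-\gamma/2)N\ge N/2.
\end{equation}
Let $\calP\subseteq\zo^n$ be the property of Theorem~\ref{thm:main} for $b$ and $n$. Its proof length satisfies $t\le n/b\le\alpha N$, and so $sn+t\le N$.

\begin{definition}[The property $\calQ$]
The property $\calQ$ consists of the strings $x^s\sqcup u\sqcup z$ in which $x\in\zo^n$ is well formed, $u\in\F_2^t$ satisfies $y(x)=Au$, and $z\in\zo^{N-sn-t}$ is arbitrary.
\end{definition}

\begin{lemma}\label{lem:easy}
The property $\calQ$ satisfies Item 1 of Theorem~\ref{thm:sep}.
\end{lemma}
\begin{proof}
Write the input as $x^{(1)}\sqcup\dots\sqcup x^{(s)}\sqcup u\sqcup z$. One round of the tester has two steps. It compares $x^{(r)}$ with $x^{(1)}$ at one bit, where both $r$ and the position are uniform. It also runs \texttt{Basic-Test} on $(x^{(1)},u)$. Members of $\calQ$ always pass.

Let $p_1$ and $p_2$ be the rejection probabilities of the two steps. Changing $p_1sn$ bits makes all copies equal to $x^{(1)}$. By Lemma~\ref{lem:repair}, changing at most $p_2sn$ more bits gives a member of $\calQ$. Thus $p_1+p_2>\eps$ for an $\eps$-far input, and each round rejects it with probability more than $\eps/2$. Hence $\lceil4/\eps\rceil$ rounds suffice.
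\end{proof}

\begin{lemma}\label{lem:hard}
The property $\calQ$ satisfies Item 2 of Theorem~\ref{thm:sep}.
\end{lemma}
\begin{proof}
Given $x\in\zo^n$, consider the string $x^s\sqcup\bot^t\sqcup0^{N-sn-t}$. It has at most $\alpha N$ erasures, and each query to it can be answered with at most one query to $x$. If $x\in\calP$, it has a completion in $\calQ$. If $x$ is $\eps_1$-far from $\calP$, then every completion is at distance more than $\eps_1sn/N\ge\eps_2$ from $\calQ$, by \eqref{eq:weight}.

An $\alpha$-erasure-resilient $\eps_2$-tester for $\calQ$ therefore gives an $\eps_1$-tester for $\calP$. By Theorem~\ref{thm:main} and \eqref{eq:weight}, the number of its queries exceeds
\[
(1-\gamma/2)n\ge(1-\gamma/2)^2N/s\ge(1-\gamma)N/s.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sep}]
Combine Lemmas~\ref{lem:easy} and~\ref{lem:hard}.
\end{proof}

\begin{corollary}\label{cor:sep}
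The following hold for all large enough $N$, both for $(\alpha,\eps_2)$-tolerant testing and for $\alpha$-erasure-resilient $\eps_2$-testing.
\begin{enumerate}
\item Let $\gamma\in(0,1)$, $\eps_2=\eps_2(\gamma)$ and $\alpha\in(0,\eps_2)$ be constants. Some property is $\eps$-testable with $O_{\gamma,\alpha}(1/\eps)$ queries, and requires more than $(1-\gamma)N$ queries for these tasks.
\item Let $\eps_2=\eps_2(1/2)$ and $f(N)\to\infty$. Some property is $\eps$-testable with $O(1/\eps)$ queries, and requires $\Omega(N/f(N))$ queries for these tasks whenever $1/f(N)\le\alpha<\eps_2$. The hidden constants are absolute.
\end{enumerate}
\end{corollary}
\begin{proof}
Increasing $\alpha$ only makes the tasks harder. For Item 1, take $s=1$ and $b=\max\{b_1,\lceil1/\alpha\rceil\}$ in Theorem~\ref{thm:sep}. For Item 2, take $\gamma=1/2$, $b=b_1$ and $s=\lceil f(N)\rceil$. If the condition $N\ge2b_1^2s$ fails, then $N/f(N)=O(1)$, and the property $\{0^N\}$ will do.
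\end{proof}

\subsection{Limits of the separations}

With an absolute bound on the tester's query complexity, Item 2 of Corollary~\ref{cor:sep} gives a lower bound of $\Omega(\alpha N)$ at tolerance $\alpha=1/f(N)$. We show that this is tight, and that no single property has a linear lower bound at every constant tolerance.

\begin{theorem}\label{thm:upper}
Fix $q$ and $\eps$. Suppose that for every large $N$, the property $\calQ_N\subseteq\zo^N$ has a $q$-query $\eps$-tester.
\begin{enumerate}
\item There is $\alpha_0=\alpha_0(q,\eps)>0$ such that, for every $\alpha\in(0,\alpha_0]$, $\calQ_N$ has an $(\alpha,2\eps)$-tolerant tester with $O_q(\alpha N+1)$ queries.
\item There are a constant $\alpha>0$ and an infinite sequence of lengths $N$ along which $\calQ_N$ has an $(\alpha,2\eps)$-tolerant tester with $o(N)$ queries.
\end{enumerate}
The same bounds hold for $\alpha$-erasure-resilient $2\eps$-testing.
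\end{theorem}

Replacing $q$ by $2^q$, we may assume that the given tester is non-adaptive. Let $\mu_N(i)$ be the probability that it queries coordinate $i$. Write $\mu_N(S)=\sum_{i\in S}\mu_N(i)$, so that $\mu_N([N])\le q$.

\begin{lemma}\label{lem:heavy}
Let $B\subseteq[N]$ have size at most $\eps N$. Suppose that $\mu_N(S)\le1/10$ for every $S\subseteq[N]\setminus B$ of size at most $\alpha N$. Then $\calQ_N$ has an $(\alpha,2\eps)$-tolerant tester with $O(q(|B|+1))$ queries.
\end{lemma}
\begin{proof}
For $\pi\in\zo^B$, let $x[\pi]$ be $x$ with the coordinates in $B$ overwritten by $\pi$. Let $v(x)$ be the maximum, over $\pi$, of the probability that the given tester accepts $x[\pi]$.

Suppose that $x$ is $\alpha$-close to $x'\in\calQ_N$, and take $\pi=x'|_B$. Then $x[\pi]$ and $x'$ differ on at most $\alpha N$ coordinates, all outside $B$. The tester queries one of them with probability at most $1/10$, so $v(x)\ge2/3-1/10$. If instead $x$ is $2\eps$-far from $\calQ_N$, then every $x[\pi]$ is $\eps$-far, so $v(x)\le1/3$. These two bounds differ by more than $1/10$, and Lemma~\ref{lem:enum} distinguishes between the cases.
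\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
For Item 1, let $B=\{i:\mu_N(i)>1/(10\alpha N)\}$. Then $|B|\le10q\alpha N$, and Lemma~\ref{lem:heavy} applies whenever $\alpha\le\eps/(10q)$.

For Item 2 and an integer $L\ge1$, define
\[
B_N(L)=\{i:\mu_N(i)>L/N\},\qquad F_N(L)=\mu_N(B_N(L))\in[0,q].
\]
By a diagonal argument, pass to a sequence of lengths along which $F_N(L)$ converges for every $L$, to a limit $F(L)$. The function $F$ is non-increasing and nonnegative. So there is $L_0$ with $F(L_0)-F(L)\le1/40$ for all $L\ge L_0$. For each fixed $L\ge L_0$, it follows that $F_N(L_0)-F_N(L)\le1/20$ for all large $N$ in the sequence. We can therefore choose $L_N\ge L_0$, tending to infinity slowly enough, so that $F_N(L_0)-F_N(L_N)\le1/20$ for all large $N$ in the sequence.

Take $B=B_N(L_N)$ and $\alpha=\min\{\eps,1/(20L_0)\}$. Then $|B|\le qN/L_N=o(N)$. Let $S\subseteq[N]\setminus B$ have size at most $\alpha N$. Splitting $S$ according to membership in $B_N(L_0)$ gives
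\[
\mu_N(S)\le\big(F_N(L_0)-F_N(L_N)\big)+\alpha N\cdot\frac{L_0}{N}\le\frac1{10}.
\]
Lemma~\ref{lem:heavy} now gives a tolerant tester with $o(N)$ queries. The erasure-resilient testers are obtained by reading $\bot$ as $0$.
\end{proof}

Item 2 of Theorem~\ref{thm:upper}, applied with $\eps=\eps_2/2$, is Item 3 of Theorem~\ref{thm:intro-sep}.

\end{document}
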